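# A short proof of the weakness in strong localization for Sinai's walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Zindy proved that, almost surely, there is a sequence of times along which Sinai's walk has spent nearly all of its time on the positive half-line while its favorite sites are negative. This answers negatively, for Sinai's walk, a question of Erdős and Révész. We give a short self-contained proof. The environment is handled by inserting blocks of steps into the potential and applying Kolmogorov's zero–one law, and the walk by two moments of its local times. The proof needs no ellipticity assumption: finite variance of the steps of the potential is enough.

## 1. Introduction

Let $\omega=(\omega_x,\,x\in\mathbb Z)$ be i.i.d. random variables in $(0,1)$, with law $P$ and expectation $E$. In the environment $\omega$, the walk $(X_n,\,n\ge0)$ jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. We write $P^x_\omega$ and $E^x_\omega$ for its law and expectation when $X_0=x$, and omit the superscript when $x=0$. The joint law of the environment and the walk started at $0$ is $\mathbb P$. Our only assumptions are

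$$E\Big[\log\frac{1-\omega_0}{\omega_0}\Big]=0,\qquad 0<\operatorname{Var}\Big[\log\frac{1-\omega_0}{\omega_0}\Big]<\infty. \tag{1.1}$$

The walk is then recurrent for $P$-almost every $\omega$ (Solomon [11]). It is named after Sinai [10], who showed that it lives on the scale $(\log n)^2$. See [12] for background.

The local times and the set of favorite sites are

$$\xi(n,x):=\#\{0\le i\le n: X_i=x\},\qquad \mathbb V(n):=\Big\{x:\ \xi(n,x)=\max_{y}\xi(n,y)\Big\}.$$

A random sequence of integers $0<n_1<n_2<\cdots$ is called *positive* if

$$\frac1{n_k}\,\#\{0\le i\le n_k: X_i>0\}\to1 .$$

Erdős and Révész [2] asked the following for simple random walk.

**Problem 1.1.** *Almost surely, does every positive sequence satisfy $\mathbb V(n_k)\subset\mathbb Z_+$ for all large $k$?*

For simple random walk the answer is no, by work of Csáki and Shi reported in [8, Section 3.10]. For Sinai's walk, Golosov's localization theorem [5] suggests the opposite answer. Nevertheless, Shi and Zindy [9, Theorem 1.2] showed that it is again no, assuming (1.1) and that $\omega_0$ is bounded away from $0$ and $1$. We prove their theorem in the following form.

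**Theorem 1.2.** *Under (1.1), there is $\mathbb P$-almost surely a positive sequence $(n_k)$ such that*

$$\frac{\max_{x\ge0}\xi(n_k,x)}{\max_{x<0}\xi(n_k,x)}\longrightarrow0 .$$

*In particular, all favorite sites at time $n_k$ are strictly negative for large $k$, and*

$$\mathbb P\{\text{every positive sequence satisfies }\mathbb V(n_k)\subset\mathbb Z_+\text{ for all large }k\}=0 .$$

The mechanism is due to Shi and Zindy. The walk first spends a long time in a valley on the right, where many sites share the visits. It then falls into a deeper valley on the left, where few sites share them, and it is stopped soon afterwards. We also keep their division into three steps.

*Step A.* We find scales at which the potential is close to one fixed piecewise linear function and the right valley is much wider at the bottom than the left one.

*Step B.* We stop the walk after a prescribed number of returns to the bottom of the left valley, and obtain a positive sequence.

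*Step C.* We check that the favorite sites are then negative.

The simplification lies in how the steps are carried out. In [9], good environments are described by nine events and found with a conditional Borel–Cantelli lemma. This requires a quantitative lower bound on the probability of a wide valley, and a path decomposition at the minimum to control the narrow one. Here both valleys are treated by inserting a block of steps into a random walk, and no rate is needed. For the walk itself, convergence in probability suffices, and one second-moment computation gives the whole local time profile on the right.

Several ingredients have precedents. Our notion of width is a fixed-interval version of the *effective width* of Dembo, Gantert, Peres and Shi [1]. They prove exponential tail bounds for it, and its tightness goes back to Golosov [5]. Widening a valley by confining the potential to a strip is done in [1] and [9]. Gantert, Peres and Shi [4] compare local times with the reversible measure, and also pass from a distributional statement to an almost sure one through a zero–one law. Insertion of patterns into paths is a classical counting device; see Kesten [6]. We use none of the results of these papers. The proof relies only on textbook facts about Markov chains and random walks, Donsker's theorem and Kolmogorov's zero–one law.

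Section 2 contains the Markov chain computations. Step A is stated in Section 3 as Proposition 3.1, which is proved in Section 6. Steps B and C occupy Sections 4 and 5, and Section 7 is a closing remark.

## 2. Preliminaries on Sinai's walk

Define the potential $V$ and the measure $\mu$ on $\mathbb Z$ by

$$V(0):=0,\qquad V(x)-V(x-1):=\log\frac{1-\omega_x}{\omega_x},\qquad \mu(x):=e^{-V(x)}+e^{-V(x-1)}.$$

Then $\omega_x=e^{-V(x)}/\mu(x)$, so $\mu$ is reversible for the walk. In this section we fix a recurrent environment and a site $b<0$, and set

$$\tau:=\min\{n\ge0:X_n=b\},\qquad r(x):=\sum_{j=b}^{x-1}e^{V(j)}\quad(x\ge b),\qquad R:=r(0).$$

### 2.1. Hitting times

Let $x>b$. By the gambler's ruin formula [12, (2.1.4)], the walk started at $y\in[b,x]$ hits $x$ before $b$ with probability $r(y)/r(x)$. Started at $x$, it therefore reaches $b$ without returning to $x$ with probability

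$$(1-\omega_x)\frac{e^{V(x-1)}}{r(x)}=\frac1{\mu(x)r(x)}.$$

So under $P^x_\omega$, the variable $\xi(\tau,x)$ is geometric on $\{1,2,\dots\}$ with mean $\mu(x)r(x)$. It follows that

$$G(y,x):=E^y_\omega[\xi(\tau,x)]=\mu(x)\,r(x\wedge y),\qquad x,y>b. \tag{2.1}$$

The next lemma compares the local times on the right with a single random multiple of $\mu$.

**Lemma 2.1.** *Let $Y:=\xi(\tau,0)/\mu(0)$. For $t\ge1$ and $x\ge1$,*

$$P_\omega\{R/t\le Y\le tR\}\ge1-2/t, \tag{2.2}$$

$$E_\omega\big[(\xi(\tau,x)-Y\mu(x))^2\big]\le2R\,\mu(x)^2\,(r(x)-R). \tag{2.3}$$

*Proof.* The geometric variable $\xi(\tau,0)$ takes each value with probability at most $1/(\mu(0)R)$, so $P_\omega\{Y<R/t\}\le1/t$. Since $E_\omega[Y]=R$, Markov's inequality bounds the other tail. This proves (2.2).

Let $x,y\ge0$. Split the pairs of visits to $x$ and $y$ according to which visit comes first, and apply the Markov property (this is Kac's moment formula [3]):

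$$E_\omega[\xi(\tau,x)\xi(\tau,y)]=G(0,x)G(x,y)+G(0,y)G(y,x)-\mathbf 1_{\{x=y\}}G(0,x).$$

By (2.1), the right side is at most $2R\mu(x)\mu(y)r(x\wedge y)$, with equality when $x\ne y$. Expanding the square, the left side of (2.3) is therefore at most $\mu(x)^2\,[2Rr(x)-4R^2+2R^2]$. ∎

### 2.2. Excursions

For an irreducible recurrent chain with invariant measure $\mu$, an excursion from $b$ visits $x$ on average $\mu(x)/\mu(b)$ times [7, Section 1.7]. Hence, if $\ell\ge1$ and $T$ is the time of the $\ell$-th return to $b$ after $\tau$, then

$$E_\omega[\xi(T,x)-\xi(\tau,x)]=\ell\,\frac{\mu(x)}{\mu(b)},\qquad x\in\mathbb Z. \tag{2.4}$$

## 3. Step A: a special sequence of scales

Let $f$ be the function on $[-1,1]$ that interpolates the following values linearly.

| $t$ | $-1$ | $-2/3$ | $-1/3$ | $0$ | $1/2$ | $1$ |
|---|---|---|---|---|---|---|
| $f(t)$ | $2$ | $-2$ | $1$ | $0$ | $-1$ | $2$ |

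It has a valley on the right, a barrier on the left with a deeper valley behind it, and a wall at each end. For $N\ge1$, define

$$\Delta_N^\pm:=\max_{0\le x\le N}\Big|\frac{V(\pm x)}{\sqrt N}-f\Big(\pm\frac xN\Big)\Big|,\qquad W_N^\pm:=\sum_{x=0}^N\exp\Big(-\Big[V(\pm x)-\min_{0\le y\le N}V(\pm y)\Big]\Big).$$

We call $W_N^\pm\in[1,N+1]$ the *widths* of the two valleys.

**Proposition 3.1.** *For $P$-almost every $\omega$, there is an infinite set $\mathcal N$ of positive integers along which*

$$\Delta_N^++\Delta_N^-+\frac{W_N^-}{W_N^+}\longrightarrow0 .$$

We postpone the proof to Section 6. Until then, we fix a recurrent environment with this property. All limits are taken as $N\to\infty$ in $\mathcal N$, inequalities are asserted for large $N\in\mathcal N$, and the index $N$ is usually dropped.

Let $b$ be the rightmost point at which $V$ attains its minimum over $[-N,0]$. Since $-2/3$ is the only minimizer of $f$, we have $b/N\to-2/3$. We use the notation $\tau,r,R,Y$ of Section 2 with this $b$, and put

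$$h:=\sqrt N,\qquad m:=\max_{0\le x\le N}e^{-V(x)},\qquad \theta:=\Big(\frac{W^+}{W^-}\Big)^{1/5},\qquad \ell:=\lceil\theta^2mR\rceil .$$

Then $\theta\to\infty$. Powers of $N$ are $e^{o(h)}$, and hence so is $\theta$. Since $V(x)=hf(x/N)+o(h)$ uniformly in $|x|\le N$, we can read the following from the graph of $f$:

$$R,\ m=e^{(1+o(1))h},\qquad \mu(b),\ \ell=e^{(2+o(1))h},\qquad \mu(N),\ \mu(1-N)=e^{(-2+o(1))h}. \tag{3.1}$$

Moreover,

$$\max_{b<x\le0}\mu(x)r(x)\le e^{(1+o(1))h},\qquad \max_{1\le x\le N}\mu(x)(r(x)-R)\le e^{(1+o(1))h}. \tag{3.2}$$

Indeed, each product in (3.2) is a sum of at most $2N$ terms $e^{V(j)-V(i)}$, where $j\le i$ both lie in $[b,0]$ or both lie in $[0,N]$. The bounds follow because $f(s)-f(t)\le1$ whenever $s\le t$ both lie in $[-2/3,0]$ or both lie in $[0,1]$.

Finally, the definitions give

$$\max_{0\le x\le N}\mu(x)\le2m,\qquad \sum_{x=1}^N\mu(x)\ge mW^+,\qquad \sum_{x=1-N}^0\mu(x)\le2\mu(b)W^-. \tag{3.3}$$

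For the site $x=0$ in the first inequality, we use that $m\to\infty$.

## 4. Step B: a positive sequence

Let $T=T_N$ be the time of the $\ell$-th return to $b$ after $\tau$.

**Lemma 4.1.** *With $P_\omega$-probability tending to $1$, the following four statements hold:*

$$1-N<X_i<N\quad\text{for all }i\le T, \tag{4.1}$$

$$R/\theta\le Y\le\theta R, \tag{4.2}$$

$$\sum_{x=0}^N|\xi(T,x)-Y\mu(x)|\le mR, \tag{4.3}$$

$$\sum_{x=1-N}^0\xi(T,x)\le\theta\,\ell\,W^-. \tag{4.4}$$

*Proof.* Statement (4.2) follows from (2.2). For the others we use Markov's inequality. Note that up to time $\tau$ the walk visits $b$ once and visits no site to the left of $b$.

For (4.1), formulas (2.1), (2.4) and (3.1) give

$$E_\omega[\xi(T,N)+\xi(T,1-N)]=R\mu(N)+\ell\,\frac{\mu(N)+\mu(1-N)}{\mu(b)}=e^{(-1+o(1))h}\to0 .$$

For (4.3), we use (2.3) and the Cauchy–Schwarz inequality up to time $\tau$, and (2.4) afterwards. The expectation of the left side of (4.3) is at most

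$$\sum_{x=1}^N\big[2R\mu(x)\cdot\mu(x)(r(x)-R)\big]^{1/2}+\frac{\ell}{\mu(b)}\sum_{x=0}^N\mu(x).$$

By (3.1)–(3.3), this is at most $e^{(3/2+o(1))h}$, whereas $mR=e^{(2+o(1))h}$.

For (4.4), formulas (2.1), (2.4) and (3.1)–(3.3) bound the expectation of the left side by

$$1+\sum_{b<x\le0}\mu(x)r(x)+2\ell W^-\le e^{(1+o(1))h}+2\ell W^-\le3\ell W^- .$$

So (4.4) fails with probability at most $3/\theta$. ∎

Choose a subsequence of $\mathcal N$ along which the failure probabilities in Lemma 4.1 are summable. By the Borel–Cantelli lemma, $P_\omega$-almost surely (4.1)–(4.4) hold for all large $N$ in this subsequence. Since $T_N\ge|b|\to\infty$, we can extract from the corresponding times $T_N$ a strictly increasing sequence $(n_k)$.

We show that $(n_k)$ is positive. Suppose that (4.1)–(4.4) hold. By (4.2), (4.3), (3.3) and the identity $W^+=\theta^5W^-$,

$$T\ge\sum_{x=1}^N\xi(T,x)\ge\frac R\theta\,mW^+-mR\ge\frac12\,\theta^4\,mR\,W^- .$$

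By (4.1) and (4.4),

$$\#\{0\le i\le T:X_i\le0\}\le\theta\ell W^-\le2\,\theta^3\,mR\,W^- .$$

The ratio of this count to $T$ is at most $4/\theta$, which tends to $0$. Thus $(n_k)$ is $P_\omega$-almost surely a positive sequence.

## 5. Step C: the favorite sites are negative

Suppose again that (4.1)–(4.4) hold. By (4.1), no site $x\ge N$ is visited by time $T$. For $0\le x\le N$, the bounds (4.2), (4.3) and (3.3) give

$$\xi(T,x)\le Y\mu(x)+mR\le3\theta\,mR .$$

On the other hand, $\xi(T,b)=\ell+1>\theta^2mR$ by the definition of $T$. Therefore

$$\frac{\max_{x\ge0}\xi(T,x)}{\max_{x<0}\xi(T,x)}\le\frac3\theta\longrightarrow0 .$$

So the sequence $(n_k)$ has both properties required in Theorem 1.2, $P_\omega$-almost surely. Integrating over $\omega$ proves the theorem, subject to Proposition 3.1. ∎

## 6. Proof of Proposition 3.1

The processes $(V(x))_{x\ge0}$ and $(V(-x))_{x\ge0}$ are independent random walks with centered steps of finite positive variance. Let $S$ be either of them, and let $g(t)=f(t)$ or $g(t)=f(-t)$ accordingly, for $t\in[0,1]$. We write $\Delta_N(S)$ and $W_N(S)$ for the corresponding quantities of Section 3, regarded as functions of the path $(S_0,\dots,S_N)$. Let $\alpha_N(S)$ be the first time at which this path attains its minimum.

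Brownian motion gives positive probability to every nonempty open set of continuous paths on $[0,1]$ starting at $0$. Hence, by Donsker's theorem,

$$\liminf_{N\to\infty}P\{\Delta_N(S)<\varepsilon\}>0\qquad\text{for every }\varepsilon>0. \tag{6.1}$$

Our tool is the following operation. Let $B$ be an independent copy of $S$. Given integers $0\le x\le n$ and $q\ge1$, insert the first $q$ steps of $B$ into $(S_0,\dots,S_n)$ at time $x$:

$$S^{(x)}_i:=\begin{cases}S_i,&0\le i\le x,\\ S_x+B_{i-x},&x<i\le x+q,\\ S_{i-q}+B_q,&x+q<i\le n+q.\end{cases}$$

For each deterministic $x$, the path $S^{(x)}$ has the same law as $(S_0,\dots,S_{n+q})$.

### 6.1. Valleys are usually narrow

**Lemma 6.1.** $\ \sup_N E[W_N(S)]<\infty$.

*Proof.* For an integer $y\ge1$, let $q:=y^2$ and

$$A:=\Big\{\min_{i\le q}B_i<-y,\ B_q>0\Big\}.$$

By Donsker's theorem, there are $c>0$ and $y_0\ge1$ such that $P(A)\ge c$ for all $y\ge y_0$. Fix such a $y$, take $n=N$, and write $\underline S:=\min_{i\le N}S_i$.

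Suppose that $S_x\le\underline S+y$ and that $A$ occurs. Then $S^{(x)}$ goes strictly below $\underline S$ during $(x,x+q]$, and it is at least $\underline S$ at all other times. So its minimum is attained in $(x,x+q]$. Since $A$ is independent of $S$,

$$c\,P\{S_x\le\underline S+y\}\le P\{x<\alpha_{N+q}(S)\le x+q\}.$$

At most $q$ of the events on the right can occur together as $x$ varies. Summing over $x$, we find that $D_y:=\#\{0\le x\le N:S_x\le\underline S+y\}$ satisfies $E[D_y]\le y^2/c$. The lemma follows, because

$$W_N(S)\le\sum_{y\ge y_0}e^{y_0-y}D_y. \qquad ∎$$

### 6.2. Valleys can be wide

**Lemma 6.2.** *For all $\varepsilon,K>0$,*

$$\liminf_{N\to\infty}P\{\Delta_N(S)<\varepsilon,\ W_N(S)\ge K\}>0 .$$

*Proof.* Choose $L>0$ such that $P\{0\le S_1\le L\}$ and $P\{-L\le S_1\le0\}$ are both positive. Let $q:=\lceil Ke^{2L}\rceil$ and

$$A:=\{0\le B_i\le2L\text{ for all }i\le q\}.$$

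Then $P(A)>0$: it suffices that $B$ take a step in $[0,L]$ whenever it is at most $L$, and a step in $[-L,0]$ otherwise.

Take $n=N-q$, and let $H$ be the event that $|S_i/\sqrt N-g(i/N)|<\varepsilon/2$ for all $i\le n$. On $A\cap H\cap\{\alpha_n(S)=x\}$, the path $S^{(x)}$ has three properties.

- Its first minimum is still at $x$, because $B_i\ge0$ for all $i\le q$.
- Its width is at least $qe^{-2L}\ge K$, because the $q$ inserted values are within $2L$ of the minimum.
- It satisfies $\Delta_N(S^{(x)})<\varepsilon$ once $N$ exceeds a deterministic threshold independent of $x$. Indeed, each $S^{(x)}_i$ is within $2L$ of some $S_j$ with $0\le j\le n$ and $|i-j|\le q$, and $g$ is Lipschitz.

Consequently, for large $N$ and all $0\le x\le n$,

$$P\{\Delta_N(S)<\varepsilon,\ W_N(S)\ge K,\ \alpha_N(S)=x\}\ge P(A)\,P(H\cap\{\alpha_n(S)=x\}).$$

Summing over $x$ gives the lower bound $P(A)P(H)\ge P(A)\,P\{\Delta_N(S)<\varepsilon/2\}$. We conclude by (6.1). ∎

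### 6.3. The zero–one law

We must show that

$$Z:=\liminf_{N\to\infty}\Big(\Delta_N^++\Delta_N^-+\frac{W_N^-}{W_N^+}\Big)$$

vanishes $P$-almost surely.

We first check that $Z$ is almost surely constant. A nondegenerate centered random walk is almost surely unbounded below, so the tail event

$$\Omega_0:=\Big\{\inf_{x\ge0}V(x)=\inf_{x\le0}V(x)=-\infty\Big\}$$

has probability one. Take $\omega\in\Omega_0$ and change finitely many of its coordinates. For some $n_0$, this shifts $V$ by one constant on $[n_0,\infty)$ and by another on $(-\infty,-n_0]$. Thus $\Delta_N^\pm$ changes by $o(1)$.

In the sum defining $W_N^\pm$, the terms with $x\ge n_0$ are unchanged for large $N$, and the remaining $n_0$ terms tend to $0$ in both environments. Since $W_N^\pm\ge1$, the ratio $W_N^-/W_N^+$ is multiplied by $1+o(1)$. So $Z$ is unchanged, and Kolmogorov's zero–one law shows that $Z$ is almost surely constant.

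Now fix $\varepsilon>0$. By (6.1), Lemma 6.1 and Markov's inequality, there is $K$ such that

$$\liminf_{N\to\infty}P\{\Delta_N^-<\varepsilon,\ W_N^-\le K\}>0 .$$

By Lemma 6.2,

$$\liminf_{N\to\infty}P\{\Delta_N^+<\varepsilon,\ W_N^+\ge K/\varepsilon\}>0 .$$

These two events are independent, so the probability of their intersection is bounded away from $0$ for large $N$. By Fatou's lemma, with positive probability the intersection occurs for infinitely many $N$, and then $Z\le3\varepsilon$. The constant value of $Z$ is therefore at most $3\varepsilon$ for every $\varepsilon>0$. This proves Proposition 3.1 and completes the proof of Theorem 1.2. ∎

## 7. A remark

Sections 3–5 use nothing about the law of the environment. They apply to every deterministic recurrent environment that satisfies the conclusion of Proposition 3.1.

The zero–one law gives no information on how fast $W_N^+/W_N^-$ grows along $\mathcal N$. Theorem 1.2 needs none. Shi and Zindy's quantitative construction does give a rate, from which they derive in [9, Section 7] an additional lower bound of order $\log\log\log n$, along a subsequence, for the size of the interval on which the walk concentrates. The present argument does not recover that rate.

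## References

[1] Dembo, A., Gantert, N., Peres, Y. and Shi, Z. (2007). Valleys and the maximum local time for random walk in random environment. *Probab. Theory Related Fields* **137** 443–473.

[2] Erdős, P. and Révész, P. (1984). On the favourite points of a random walk. *Mathematical Structures—Computational Mathematics—Mathematical Modelling* **2** 152–157.

[3] Fitzsimmons, P. J. and Pitman, J. (1999). Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process. *Stochastic Process. Appl.* **79** 117–134.

[4] Gantert, N., Peres, Y. and Shi, Z. (2010). The infinite valley for a recurrent random walk in random environment. *Ann. Inst. Henri Poincaré Probab. Stat.* **46** 525–536.

[5] Golosov, A. O. (1984). Localization of random walks in one-dimensional random environments. *Comm. Math. Phys.* **92** 491–506.

[6] Kesten, H. (1963). On the number of self-avoiding walks. *J. Math. Phys.* **4** 960–969.

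[7] Norris, J. R. (1997). *Markov Chains*. Cambridge Univ. Press.

[8] Shi, Z. and Tóth, B. (2000). Favourite sites of simple random walk. *Period. Math. Hungar.* **41** 237–249.

[9] Shi, Z. and Zindy, O. (2007). A weakness in strong localization for Sinai's walk. *Ann. Probab.* **35** 1118–1140.

[10] Sinai, Ya. G. (1982). The limiting behavior of a one-dimensional random walk in a random medium. *Theory Probab. Appl.* **27** 256–268.

[11] Solomon, F. (1975). Random walks in a random environment. *Ann. Probab.* **3** 1–31.

[12] Zeitouni, O. (2004). Random walks in random environment. *Lecture Notes in Math.* **1837** 189–312. Springer, Berlin.
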